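\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand*{\ol}{\overline}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cF}{\mathcal{F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\title{A short proof of the limit theorem for exit times
of coin tossing Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kruse and Urusov gave a condition under which coin tossing Markov chains
converge weakly to a one-dimensional continuous strong Markov process,
jointly with the times at which they hit the boundary.
We give a short proof of their theorem.
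One concave function and a telescoping sum show that the chains spend little
time near an accessible boundary point before they are absorbed.
This turns convergence of the paths into convergence of the exit times.
We include a brief proof of the convergence of the paths as well, so that only
textbook facts are taken for granted.
The argument works under a weaker assumption than the original one.
As a consequence, the weak Euler scheme approximates the absorption time of the
CEV diffusion for every exponent for which absorption occurs.
\end{abstract}

\section*{Introduction}

This note is concerned with the time at which a \emph{general diffusion}, that is,
a one-dimensional regular continuous strong Markov process, reaches the boundary
of its state space.
To explain the problem, let $Y$ be a general diffusion in natural scale on
$[0,\infty)$ that has speed measure $m$ and is absorbed at~$0$.
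Let $X^h$ be a linearly interpolated Markov chain with time step $h$ that moves
from $x$ to $x\pm a_h(x)$ according to the toss of a fair coin, and suppose that
$X^h$ converges weakly to $Y$ as $h\to0$.
Does the absorption time $H_0(X^h)$ converge weakly to $H_0(Y)$?

Kruse and Urusov~\cite{KU} show that it need not, because the chain may get
stuck just above zero.
Their main result is that the answer is positive under an assumption on $a_h$
called Condition~(B).
The proof embeds the chain into $Y$ with stopping times constructed
in~\cite{AKU}, which are artificially prolonged at the boundary, and compares these
times with the deterministic grid all the way up to absorption.
This requires moment bounds from~\cite{AKU}, applied uniformly over the state
space, and an estimate for the longest gap between the stopping times.
It also uses the almost sure continuity of the hitting times of interior points.

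Our point is that no such comparison is needed near the boundary.
If the paths of $X^h$ and $Y$ are close, then $X^h$ cannot be absorbed much earlier
than $Y$, and it can be absorbed much later only by lingering in a thin layer
$(0,\delta]$. Lingering is excluded by the inequality
\begin{equation}\label{eq:intro}
h\,E\big[\#\{k\in\N_0: 0<X^h_{kh}\le\delta\}\big]
\le \frac1c\int_{(0,2\delta)}u\,m(du)+2h,
\end{equation}
where $c>0$ is a constant.
This is a statement about the chain alone, and its proof takes a few lines and
involves no stopping times.
The integral is small for small $\delta$ because $0$ is accessible.

A second benefit is that much of Condition~(B) turns out to be unnecessary.
Its global upper bound is never used, and its global lower bound is needed only
up to a constant factor.
For the CEV diffusion $dY_t=Y_t^p\,dW_t$ we can therefore treat the weak Euler
scheme for all $p<1$, including the range $-\frac12<p<0$ that is left out of
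Corollary~5.1 in~\cite{KU}.

Let us indicate the origin of the ingredients and mention related work.
The convergence of the paths is a theorem of Ankirchner, Kruse and
Urusov~\cite{AKU}, and \cite{KU} uses it as a known result.
The proof we include is a compressed form of their embedding argument, which
in turn builds on an idea of Skorokhod.
The splitting of the problem into two one-sided bounds is as in~\cite{KU}.
Summing a drift inequality, as we do to obtain~\eqref{eq:intro}, is the standard
Foster--Lyapunov method (see Chapter~14 in~\cite{MT}), and its use for absorption
times has precedents.
For limit theorems for such times in population genetics see~\cite{Ethier} and
Section~10.2 in~\cite{EK}; the latter bounds the mean absorption time of the
Wright--Fisher chain by a concave function.
Foster--Lyapunov estimates also enter the limit theorems of~\cite{BK} for chains
with self-similar limits and their absorption times.
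What we add is a Lyapunov function that works for an arbitrary speed measure and
bounds the total time spent in the boundary layer.
The absorption time of the CEV diffusion is approximated in~\cite{CK} by means of
the Gaussian Euler scheme and a barrier depending on~$h$.
Later work on Markov chain approximations of general diffusions includes
\cite{ALV} and~\cite{AKLU}.
We know of no earlier proof of the theorem of~\cite{KU} besides the original one.

Section~\ref{sec:schemes} introduces the chains and states the theorem on the
convergence of their paths.
The main result is formulated in Section~\ref{sec:main} and deduced from that
theorem in Section~\ref{sec:proof}, which takes the place of Section~3
in~\cite{KU}.
Section~\ref{sec:paths} proves the convergence of the paths.
The CEV diffusion is the subject of Section~\ref{sec:cev}.

\section{Approximation schemes}\label{sec:schemes}

We work in the setting of~\cite{KU}.
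Thus $(\Omega,\cF,(\cF_t)_{t\ge0},(P_x)_{x\in I},Y)$ is a regular continuous strong
Markov process, as in Section~VII.3 of~\cite{RY}, on an interval $I\subseteq\R$
with interior $I^\circ=(l,r)$, $-\infty\le l<r\le\infty$.
By regularity, a boundary point is accessible exactly when it belongs to~$I$.
The process is in natural scale, and accessible boundary points are absorbing.
Its speed measure $m$ on $I^\circ$ gives positive and finite mass to every
nondegenerate compact subinterval.
For a continuous path $Z$ we write
\[
H_b(Z)=\inf\{t\ge0:Z_t=b\}\quad(\inf\emptyset=\infty),
\qquad
\|Z\|_T=\sup_{t\in[0,T]}|Z_t|.
\]

We use the following classical description of scale and speed
(Propositions VII.3.1, VII.3.2 and Theorem~VII.3.6 in~\cite{RY}).
If $b<x<b'$ are points of $I$, then, under $P_x$, the process $Y$ leaves $(b,b')$
through $b'$ with probability $(x-b)/(b'-b)$, and
\begin{equation}\label{eq:green}
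E_x[H_b(Y)\wedge H_{b'}(Y)]
=\int_{(b,b')}\frac{((x\wedge u)-b)\,(b'-(x\vee u))}{b'-b}\,m(du)<\infty .
\end{equation}
In particular, if $x\pm a\in I$, then the mean exit time from $(x-a,x+a)$ under
$P_x$ equals
\[
g(x,a):=\frac12\int_{I^\circ}(a-|u-x|)^+\,m(du).
\]
If $l\in I$, then the choice $b=l$ in~\eqref{eq:green} shows that
\begin{equation}\label{eq:feller}
\int_{(l,x)}(u-l)\,m(du)<\infty,\qquad x\in I^\circ .
\end{equation}

Let $\ol h\in(0,1]$. A scheme is specified by \emph{scale factors} $a_h$,
$h\in(0,\ol h)$. These are Borel functions $[l,r]\to[0,\infty)$ that vanish at $l$
and $r$ and satisfy $x\pm a_h(x)\in I$ for $x\in I^\circ$.
Given $y\in I^\circ$ and independent fair signs $\xi_1,\xi_2,\ldots$, set
\begin{equation}\label{eq:chain}
X^h_0=y,\qquad X^h_{(k+1)h}=X^h_{kh}+a_h(X^h_{kh})\,\xi_{k+1},\quad k\in\N_0,
\end{equation}
and interpolate linearly between the grid points.
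This defines a continuous $I$-valued process $X^h=(X^h_t)_{t\ge0}$.
We abbreviate $g_h(x)=g(x,a_h(x))$.

\paragraph{Condition~(A)}
For each compact $K\subset I^\circ$ we have $\sup_{x\in K}|g_h(x)-h|=o(h)$ as
$h\to0$.

\medskip
The next statement is Theorem~1.1 of~\cite{AKU}, in the form that is established
in its proof and used in~\cite{KU}. We prove it in Section~\ref{sec:paths}.

\begin{theo}\label{th:paths}
Let Condition~(A) hold and let $y\in I^\circ$.
Then the processes $X^h$ can be realized on $(\Omega,\cF,P_y)$ in such a way that,
for every $T\in(0,\infty)$, we have $\|X^h-Y\|_T\to0$ in probability as $h\to0$.
\end{theo}

\section{Main result}\label{sec:main}

We begin with the assumption made in~\cite{KU}. For finite $l$ and $r$,
respectively, let
\[
l_h=l+\inf\{a: g(l+a,a)\ge h\},\qquad
r_h=r-\inf\{a: g(r-a,a)\ge h\},
\]
where $a$ runs through the real numbers in $(0,\frac{r-l}2]$.
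For infinite boundary points let $l_h=l$ and $r_h=r$. Put
\[
I_h=(l_h,r_h)\cup\{x\in I^\circ: x\pm a_h(x)\in I^\circ\}.
\]

\paragraph{Condition~(B)}
(i) There are constants $B\ge1$, $\gamma\in(\frac12,1]$ and a function
$\alpha\ge0$ with $\alpha(h)/h\to1$ as $h\to0$ such that
$\alpha(h)\le g_h\le Bh^\gamma$ on $I_h$ for all $h\in(0,\ol h)$.

(ii) For each compact $K\subset I^\circ$ there is a function $\beta_K\ge0$ with
$\beta_K(h)/h\to1$ as $h\to0$ such that $g_h\le\beta_K(h)$ on $K$ for all
$h\in(0,\ol h)$.

\medskip
Apart from Condition~(A), our proof needs only a crude lower bound for the steps
that cannot end at the boundary.

\paragraph{Condition~(L)}
There are $c>0$ and $h_0\in(0,\ol h]$ such that $g_h(x)\ge ch$ whenever
$h\in(0,h_0)$ and both points $x\pm a_h(x)$ lie in $I^\circ$.

\medskip
Condition~(B) clearly implies Condition~(L) with $c=\frac12$.
It also implies Condition~(A).
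Indeed, the numbers $g(l+a,a)$ and $g(r-a,a)$ above are strictly positive, so
$l_h\to l$ and $r_h\to r$ as $h\to0$.
A compact set $K\subset I^\circ$ is therefore contained in $I_h$ for small $h$, and
then $\alpha(h)\le g_h\le\beta_K(h)$ on~$K$.
Hence the following result contains Theorem~2.1 of~\cite{KU}.
As there, $C([0,\infty),\R)$ carries the topology of locally uniform convergence,
and $[0,\infty]$ carries the metric $d(s,t)=|\frac s{1+s}-\frac t{1+t}|$, where
$\frac\infty{1+\infty}=1$.

\begin{theo}\label{th:main}
Let Condition~(B) hold or, more generally, let Conditions (A) and~(L) hold.
Then, for every starting point $y\in I^\circ$, the law of
$(H_l(X^h),H_r(X^h),X^h)$ on $[0,\infty]^2\times C([0,\infty),\R)$ converges weakly,
as $h\to0$, to the law of $(H_l(Y),H_r(Y),Y)$ under~$P_y$.
\end{theo}

Condition~(L) cannot simply be omitted; see the example in Section~4 of~\cite{KU}.

\section{Proof of Theorem~\protect\ref{th:main}}\label{sec:proof}

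We first establish~\eqref{eq:intro}.

\begin{lemma}\label{lem:layer}
Let $l=0\in I$ and let Condition~(L) hold. For $h\in(0,h_0)$ and
$0<2\delta<r$ put
\[
N^h_\delta=\#\{k\in\N_0:0<X^h_{kh}\le\delta\},\qquad
\kappa(\delta)=\int_{(0,2\delta)}u\,m(du).
\]
Then $hE[N^h_\delta]\le\kappa(\delta)/c+2h$.
\end{lemma}

Note that, by~\eqref{eq:feller} and dominated convergence, $\kappa(\delta)$ is
finite and tends to $0$ as $\delta\to0$.

\begin{proof}
Consider the function
\[
V(x)=\int_{(0,2\delta)}(x\wedge u)\,m(du)+2ch\,1_{\{x>0\}},\qquad x\ge0.
\]
Both summands are concave on $[0,\infty)$, and $0\le V\le\kappa(\delta)+2ch$.
We claim that, for $x\in I$ and $a=a_h(x)$,
\begin{equation}\label{eq:drift}
V(x)-\frac{V(x-a)+V(x+a)}2\ge ch\,1_{(0,\delta]}(x).
\end{equation}
By concavity, each summand of $V$ makes a nonnegative contribution to the
left-hand side. So let $x\in(0,\delta]$, and note that $a\le x$.
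If $a=x$, then the second summand contributes~$ch$.
If $a<x$, then $x\pm a\in(0,2\delta)\subset I^\circ$, and the identity
\[
(x\wedge u)-\frac{((x-a)\wedge u)+((x+a)\wedge u)}2=\frac12(a-|u-x|)^+
\]
shows that the first summand contributes $g_h(x)$, which is at least $ch$ by
Condition~(L). This proves~\eqref{eq:drift}.
Inserting $x=X^h_{kh}$, taking expectations and summing over $k<n$, we obtain
\[
ch\sum_{k<n}P(0<X^h_{kh}\le\delta)\le V(y)-E[V(X^h_{nh})]\le\kappa(\delta)+2ch .
\]
It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Realize $X^h$ as in Theorem~\ref{th:paths}.
It suffices to show that each of the three components converges in probability.
The third one does, and by symmetry we need only compare $H^h:=H_l(X^h)$ with
$H:=H_l(Y)$.
If $l\notin I$, both are infinite. After a translation we may thus assume that
$l=0\in I$. Fix $0\le s<t<\infty$.

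\emph{The chain is not absorbed too early.}
On the event $\{H^h\le t<H\}$ we have $\|X^h-Y\|_t\ge\min_{[0,t]}Y>0$.
The minimum does not depend on $h$, so
\begin{equation}\label{eq:early}
P_y(H^h\le t<H)\to0,\qquad h\to0 .
\end{equation}

\emph{The chain is not absorbed too late.}
On the event $\{H\le s,\ H^h>t\}$ we have $Y=0$ and $X^h>0$ throughout $[s,t]$.
If, in addition, $\|X^h-Y\|_t\le\delta$, then $N^h_\delta$ counts every grid point
in $[s,t]$, whence $hN^h_\delta\ge t-s-h$.
For small $\delta$ and $h$, Markov's inequality and Lemma~\ref{lem:layer} give
\[
P_y(H\le s,\ H^h>t)\le P_y(\|X^h-Y\|_t>\delta)+\frac{\kappa(\delta)/c+2h}{t-s-h}.
\]
Letting first $h\to0$ and then $\delta\to0$, we find that
\begin{equation}\label{eq:late}
P_y(H\le s,\ H^h>t)\to0,\qquad h\to0 .
\end{equation}

Finally, let $n\in\N$. If $d(H^h,H)>2/n$, then two of the finitely many points
$j/(n-j)$, $0\le j<n$, lie strictly between $H^h$ and~$H$.
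By \eqref{eq:early} and~\eqref{eq:late}, the probability of this tends to zero as
$h\to0$.
\end{proof}

\section{Proof of Theorem~\protect\ref{th:paths}}\label{sec:paths}

We use the embedding of~\cite{AKU} without its modification at the boundary, and we
control the embedding times only while the chain stays in a compact subset
of~$I^\circ$.

\paragraph{The embedding.}
For given $h$ let $\tau_0=0$ and
\[
\tau_{k+1}=\inf\{t\ge\tau_k:|Y_t-Y_{\tau_k}|\ge a_h(Y_{\tau_k})\},\qquad k\in\N_0 .
\]
By the strong Markov property and the facts recalled in Section~\ref{sec:schemes},
these stopping times are a.s.\ finite, and under $P_y$ the sequence
$(Y_{\tau_k})_{k\in\N_0}$ has the law of the chain~\eqref{eq:chain}.
We define $X^h$ by $X^h_{kh}=Y_{\tau_k}$ and linear interpolation.

Let $x\in I^\circ$, $a=a_h(x)$, and let $\sigma$ be the exit time of $Y$ from
$(x-a,x+a)$. For this interval the integrand in~\eqref{eq:green} is at most
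$a-|u-x|$, whatever the starting point. Hence $E_z[\sigma]\le2g_h(x)$ for all~$z$.
As $\sigma^2=2\int_0^\sigma(\sigma-t)\,dt$, the Markov property yields Kac's formula
for the second moment, and we have
\begin{equation}\label{eq:moments}
E_x[\sigma]=g_h(x),\qquad
E_x[\sigma^2]=2E_x\left[\int_0^\sigma E_{Y_t}[\sigma]\,dt\right]\le4g_h(x)^2 .
\end{equation}

\paragraph{The error in time.}
Fix $T\in(0,\infty)$ and a compact interval $K\subset I^\circ$ containing~$y$.
Put $n=\lceil T/h\rceil$ and $\nu=n\wedge\inf\{k:Y_{\tau_k}\notin K\}$.
By~\eqref{eq:moments} and the strong Markov property,
\[
M_k=\sum_{j<k\wedge\nu}\big(\tau_{j+1}-\tau_j-g_h(Y_{\tau_j})\big),\qquad k\in\N_0,
\]
is an $(\cF_{\tau_k})$-martingale with $E_y[M_n^2]\le4n\sup_Kg_h^2$, and this is
$O(h)$ by Condition~(A).
Doob's inequality and Condition~(A) now show that
\begin{equation}\label{eq:clock}
D_h:=\max_{k\le\nu}|\tau_k-kh|\le\max_{k\le n}|M_k|+n\sup_K|g_h-h|\to0
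\quad\text{in probability.}
\end{equation}

\paragraph{The error in space.}
Let $w$ be the modulus of continuity of $Y$ on $[0,T+1]$, and let
$\sigma_K=\inf\{t\ge0:Y_t\notin K\}$.
If $\sigma_K\le T+1$, let $R_K$ be the length of the interval
$J_K=\{Y_t:t\ge\sigma_K\}$; otherwise let $R_K=0$. We claim that
\begin{equation}\label{eq:space}
\|X^h-Y\|_T\le w(D_h+h)+R_K\qquad\text{on }\{D_h+h\le1\}.
\end{equation}
Indeed, let $t\in[0,T]$. The point $X^h_t$ is a convex combination of the points
$Y_{\tau_k}$ with $k\in\{\lfloor t/h\rfloor,\lceil t/h\rceil\}$.
If $t\le\nu h$, these indices satisfy $|\tau_k-t|\le D_h+h$, so that
$|X^h_t-Y_t|\le w(D_h+h)$.
If $t>\nu h$, then $\nu<n$, and hence $\sigma_K\le\tau_\nu\le t+D_h\le T+1$.
In this case both $X^h_t$ and $Y_{t+D_h}$ belong to $J_K$, so that
$|X^h_t-Y_t|\le R_K+w(D_h)$.

From \eqref{eq:clock} and~\eqref{eq:space} we get, for every $\eps>0$,
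\[
\limsup_{h\to0}P_y(\|X^h-Y\|_T>2\eps)\le P_y(R_K>\eps).
\]
Now let $K$ increase to $I^\circ$ along a sequence.
Then $\sigma_K$ increases to $\zeta=H_l(Y)\wedge H_r(Y)$.
If $\zeta=\infty$, then $R_K=0$ eventually.
If $\zeta<\infty$, then $R_K\to0$, because $Y$ is continuous and remains constant
after~$\zeta$.
Thus $P_y(R_K>\eps)\to0$, which proves Theorem~\ref{th:paths}.\qed

\section{Application to the CEV diffusion}\label{sec:cev}

Let $p\in(-\infty,1)$, and let $Y$ solve $dY_t=Y_t^p\,dW_t$ until it is absorbed at
zero. Here $I=[0,\infty)$ and $m(du)=2u^{-2p}\,du$.
The weak Euler scheme, truncated as in~\cite{KU} so that it stays in $I$, has the
scale factors $a_h(x)=\min\{\sqrt h\,x^p,x\}$, $x>0$, $h\in(0,1)$.

\begin{corollary}\label{cor:cev}
For every $p\in(-\infty,1)$ and every starting point $y>0$, the pair
$(H_0(X^h),X^h)$ converges in law to $(H_0(Y),Y)$ as $h\to0$.
\end{corollary}

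\begin{proof}
For $x>0$ put $\theta=\sqrt h\,x^{p-1}$. Both points $x\pm a_h(x)$ lie in $I^\circ$
if and only if $\theta<1$, and in that case the substitution $u=x(1+\theta v)$ gives
\begin{equation}\label{eq:cev}
\frac{g_h(x)}h=\int_{-1}^1(1-|v|)(1+\theta v)^{-2p}\,dv .
\end{equation}
As $h\to0$, we have $\theta\to0$ uniformly on compact subsets of $(0,\infty)$, which
yields Condition~(A).
The factor $(1+\theta v)^{-2p}$ is at least $1$ on one of the intervals $[-1,0]$ and
$[0,1]$, which yields Condition~(L) with $c=\frac12$.
Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
For $p\in(-\frac12,0)$ the function $u\mapsto u^{-2p}$ is strictly concave.
At the point $x\in I_h$ with $\theta=\frac12$, the right-hand side of~\eqref{eq:cev}
is then smaller than $1$ by Jensen's inequality, and it does not depend on~$h$.
So Condition~(B) fails for these exponents.
In particular, Conditions (A) and~(L) together are strictly weaker than
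Condition~(B).
\end{remark}

\end{document}
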